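\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\quad\rule{1.5mm}{1.5mm}\medskip}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

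\title{A complete stability criterion for bright solitary waves of\\
the perturbed cubic-quintic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} Kapitula found the condition under which the
bright solitary wave of the cubic-quintic Schr\"odinger equation, with a
Ginzburg--Landau perturbation of size $\ep$, has no unstable eigenvalue of
size $O(\ep)$. Here this condition is proved to imply nonlinear
exponential stability for every defocusing quintic coefficient and every
admissible frequency. The basin of attraction contains an $H^1$-ball whose
radius is independent of $\ep$. Broad waves carry arbitrarily many
internal modes, and the main step is a set of integral inequalities which
shows that all of them are damped. As a further consequence, the wave
captures every soliton that adiabatic perturbation theory predicts it
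should.

\section{Introduction}

Light pulses in a fiber with a saturating nonlinearity are modelled by the
cubic-quintic Schr\"odinger equation
\begin{equation}\label{nls}
iA_t=A_{xx}+|A|^2A+\al|A|^4A,\qquad x\in\R,\quad\al\le0 .
\end{equation}
It has the solitons $e^{-i\om t}R_\om(x)$, where
\begin{equation}\label{R}
R_\om^2(x)=\frac{4\om}{1+\sqrt{1-\be}\,\cosh(2\sqrt\om\,x)},\qquad
\be=-\frac{16}3\al\om\in[0,1).
\end{equation}
Thus $0<\om<\om_+=3/(16|\al|)$, with $\om_+=\infty$ if $\al=0$. The
profile develops a long plateau as $\be\to1$. Filtering, gain and loss
lead to the perturbed equation
\begin{equation}\label{cgl}
iA_t=(1+i\ep a)A_{xx}+i\ep bA+(1+i\ep d_1)|A|^2A+(\al+i\ep d_2)|A|^4A,
\end{equation}
with real coefficients, $a>0$ and $0<\ep\ll1$. The soliton persists as a
bright solitary wave $e^{-i\om t}\Phi(x)$ when $d_1$ has a suitable value
(\cite{K}, \cite{vSH}).

Kapitula \cite{K} located the eigenvalues of size $O(\ep)$ of this wave.
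He found a number $b^*$ such that they are stable for $b^*<b<0$, while one
is unstable for $b<b^*$. The rest of the point spectrum was left open.
Kapitula and Sandstede \cite{KS1} then followed the eigenvalues that leave
the edge of the essential spectrum, and obtained stable waves. Their
analysis perturbs from the integrable equation $\al=0$, so the quintic
term has to be small. They also found that for $\al>0$ such an eigenvalue
can destabilize the wave \cite{KS2}. Hence the small eigenvalues do not
decide stability in general. Away from the integrable limit the spectrum
has been studied numerically (\cite{GZL}, \cite{SZWM}).

The obstacle for general $\be$ is the presence of internal modes, that is,
of nonzero imaginary eigenvalues of the linearization of (\ref{nls}). The
perturbation moves each of them by $O(\ep)$, and it could move to the
right. Such modes are absent for small $\be$ \cite{PKA}, and Martel
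\cite{M} covers $\be\le2/3$. However, their number tends to infinity as
$\be\to1$ (Proposition \ref{many}). There is a second difficulty. The
spectral gap is at most $O(\ep)$, so the principle of linearized stability
only provides a basin of attraction that shrinks with $\ep$. Both problems
are resolved in this paper.

To state the results, use the constants of \cite{K},
\[
\La_j=\int R_\om^j,\quad\La_2'=\int(R_\om')^2,\quad
\La_{24}=\frac{\La_2}{\La_4},\quad\La_{d_2}=\frac{\La_6}{\La_4},
\]
where integrals are over $\R$, and put $\tilde d=d_2-\frac13\al a$ and
\begin{equation}\label{bstar}
b^*=\chi\tilde d,\qquad
\chi=-\frac{\partial_\om\La_{d_2}}{\partial_\om\La_{24}}>0,\qquad
d_1^0=\frac a4-\La_{24}b-\La_{d_2}\tilde d .
\end{equation}
The wave $\Phi=R_\om+O(\ep)$ exists for $d_1=d_1^*=d_1^0+O(\ep)$ (Lemma
\ref{exist}). Let $\cL_\ep$ be the linearization about it in the rotating
frame, and set
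\[
d(A)=\inf_{\theta,\xi\in\R}\|A-e^{i\theta}\Phi(\cdot-\xi)\|_{H^1}.
\]

\begin{theorem}\label{main}
Let $\al\le0$, $0<\om<\om_+$, $a>0$ and $d_1=d_1^*$.

{\rm(a)} Suppose that $b^*<b<0$. There are $\ep_0,\rho,c,C>0$ such that,
for $0<\ep<\ep_0$, every solution of (\ref{cgl}) with $d(A(0))\le\rho$ is
global and satisfies
\begin{equation}\label{decay}
d(A(t))\le Ce^{-c\ep t}d(A(0)),\qquad t\ge0 .
\end{equation}
For some $\theta_\infty,\xi_\infty\in\R$,
\begin{equation}\label{phase}
\|A(t)-e^{-i\om t+i\theta_\infty}\Phi(\cdot-\xi_\infty)\|_{H^1}
\le C\ep^{-1}e^{-c\ep t}d(A(0)).
\end{equation}
The spectrum of $\cL_\ep$ lies in ${\rm Re}\,\la\le-c\ep$, except for a
double semisimple eigenvalue at zero. The four constants are independent
of $\ep$, and are uniform on compact subsets of this region of parameters.

{\rm(b)} If $b>0$ or $b<b^*$, then for small $\ep>0$ the operator
$\cL_\ep$ has spectrum in ${\rm Re}\,\la>0$.
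\end{theorem}

\begin{remark}
Part (b) is essentially contained in \cite{K}, and a short proof is
included for completeness. The new assertion is part (a), with no
smallness condition on $\al$ or $\be$, and with $\rho$ and $C$ independent
of $\ep$.
\end{remark}

\begin{remark}
The order $\ep$ of the decay rate is optimal, because the essential
spectrum contains $\ep b\pm i\om$. The borderline values $b=0$ and $b=b^*$
are not treated, and no uniformity is claimed as $\be\to1$.
\end{remark}

A basin of fixed size also makes a nonlocal statement possible. Adiabatic
perturbation theory (see \cite{KM}) predicts that a soliton
$e^{ikx}R_\Om$ drifts on the time scale $\tau=\ep t$ according to
\begin{equation}\label{ode}
\frac{d}{d\tau}\La_2=2G(\Om)-2ak^2\La_2,\qquad
\frac{dk}{d\tau}=-4a\frac{\La_2'}{\La_2}\,k .
\end{equation}
Here the $\La$'s are evaluated at $\Om$, and
$G(\Om)=-a\La_2'+b\La_2+d_1^0\La_4+d_2\La_6$, with $d_1^0$ frozen at its
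value for $\om$. If $b^*<b<0$, then $(\Om,k)=(\om,0)$ is a sink, and $G$
has exactly one other zero $\om_-$, which lies in $(0,\om)$ (Corollary
\ref{zeros}). The basin $\mathcal B$ of the sink is open and contains
$(\om_-,\om_+)\times\{0\}$.

\begin{theorem}\label{capture}
Assume the hypotheses of Theorem \ref{main}(a), and let
$\mathcal Z\subset\mathcal B$ be compact. There are $\ep_0,\rho,c,C>0$
with the following property. If $0<\ep<\ep_0$ and
$\|A(0)-e^{ikx}R_\Om\|_{H^1}\le\rho$ for some $(\Om,k)\in\mathcal Z$, then
the solution of (\ref{cgl}) is global, $d(A(t))\le Ce^{-c\ep t}$, and
$e^{i\om t}A(t)$ converges in $H^1$ to a rotated translate of $\Phi$.
\end{theorem}

Several tools come from earlier work. The factorization in Section 3 is
due to Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}, and was applied
to (\ref{nls}) in \cite{M}. Embedded eigenvalues have been excluded for
various nonlinearities in \cite{CGP} and \cite{Kim}; the sign argument in
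Lemma \ref{locate} is of a known type, compare \cite{Kim}. The first-order
motion of imaginary eigenvalues under dissipation is studied in
\cite{KKS}. Correcting the energy by a small quadratic term is the idea of
hypocoercivity \cite{V}, and a corrected energy is used for a damped
Schr\"odinger equation in \cite{AS}. Averaging along a unitary flow to
treat weak dissipation is used in \cite{CKRZ}. To my knowledge the
inequalities of Section 4 are new.

Section 2 constructs the wave. Section 3 transforms the internal modes,
and Section 4 proves that they are damped. Section 5 builds a Lyapunov
functional, and Section 6 justifies (\ref{ode}). The theorems are proved
in Section 7.

\section{Construction of the wave}

Let $\ip fg={\rm Re}\int f\bar g$, let $\|\cdot\|_j$ be the norm of
$H^j(\R)$, and write $R=R_\om$. For $u=e^{i\om t}A$, equation (\ref{cgl})
reads
\begin{equation}\label{u}
u_t=iH'(u)+\ep P(u),
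\end{equation}
where
\[
H(u)=\int\tfrac12|u_x|^2+\tfrac\om2|u|^2-\tfrac14|u|^4-\tfrac\al6|u|^6,
\qquad P(u)=au_{xx}+(b+d_1|u|^2+d_2|u|^4)u .
\]
For $\ep>0$ this is a semilinear parabolic equation. It is locally well
posed in $H^1$, its solutions are smooth for $t>0$, and they continue as
long as the $H^1$ norm is bounded \cite{H}.

The mass $Q_1=\frac12\|u\|_0^2$ and the momentum
$Q_2=\frac12\ip{u_x}{iu}$ satisfy $iQ_1'(u)=iu$, $iQ_2'(u)=u_x$ and
\begin{equation}\label{balance}
\frac d{dt}Q_j(u)=\ep G_j(u),\qquad G_j(u)=\ip{Q_j'(u)}{P(u)}.
\end{equation}
For $\zeta=(\Om,k)$ put $\varphi_\zeta=e^{ikx}R_\Om$. When $d_1=d_1^0$,
one has on $\varphi_\zeta$
\begin{equation}\label{Gj}
Q_1=\tfrac12\La_2,\quad Q_2=kQ_1,\quad G_1=G(\Om)-ak^2\La_2,\quad
G_2=kG_1-2ak\La_2' .
\end{equation}
So (\ref{ode}) is (\ref{balance}) restricted to solitons. By
(\ref{Gform}), $G(\om)=0$, and the Jacobian of (\ref{ode}) at $(\om,0)$ is
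diagonal with entries
\begin{equation}\label{lambda}
\la_1=\frac{2\La_4\,\partial_\om\La_{24}}{\partial_\om\La_2}\,(b-b^*),
\qquad\la_2=-4a\frac{\La_2'}{\La_2}<0 .
\end{equation}
By Appendix A, $\partial_\om\La_2>0>\partial_\om\La_{24}$. Hence $\la_1$
has the sign of $b^*-b$.

The Hessian $L=H''(R)$ acts by $L(v_1+iv_2)=L_+v_1+iL_-v_2$, where
\[
L_+=-\partial_x^2+\om-3R^2-5\al R^4,\qquad
L_-=-\partial_x^2+\om-R^2-\al R^4 .
\]
Set $\psi_1=\partial_\om R$ and $\psi_2=ixR$, so that $L\psi_1=-R$ and
$L\psi_2=-2iR'$. Define
\[
Y=\{v\in H^1:\ip v{i\psi_1}=\ip v{i\psi_2}=0\},\qquad
c_j(v)=\frac{\ip v{Q_j'(R)}}{\ip{\psi_j}{Q_j'(R)}} .
\]
The two denominators are $\frac12\partial_\om\La_2$ and $\frac12\La_2$.
Note that $\psi_j\in Y$ and $c_i(\psi_j)=\delta_{ij}$. Since
$\partial_\om\La_2>0$, the following facts are classical (\cite{W1},
\cite{W2}). The kernel of $L$ is ${\rm span}\{iR,R'\}$. Zero is an
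isolated eigenvalue of $iL$, with generalized eigenspace
${\rm span}\{iR,R',\psi_1,\psi_2\}$. Finally,
\begin{equation}\label{coercive}
\ip{Lv}v\ge c\|v\|_1^2\quad\mbox{if $v\in Y$ and $c_1(v)=c_2(v)=0$}.
\end{equation}

\begin{lemma}\label{exist}
For small $\ep$ there are $d_1^*\in\R$ and an even $\Phi\in H^2$, smooth
in $(\ep,\al,\om,a,b,d_2)$ and equal to $d_1^0$ and $R$ at $\ep=0$, such
that $H'(\Phi)=i\ep P(\Phi)$ when $d_1=d_1^*$.
\end{lemma}

\proof Consider $H'(\Phi)-i\ep P(\Phi)+i\eta R=0$ for $\eta\in\R$ and even
$\Phi\perp iR$. At $\ep=0$ its derivative $(v,\eta)\mapsto Lv+i\eta R$ is
an isomorphism onto the even functions in $L^2$. So there is a smooth
solution near $(R,0)$. Pairing with $i\Phi$ gives
$\eta\ip R\Phi=\ep G_1(\Phi)$. At $\ep=0$ the quantity $G_1(\Phi)$
vanishes for $d_1=d_1^0$ and has $d_1$-derivative $\La_4>0$. Solving
$G_1(\Phi)=0$ for $d_1$ gives $\eta=0$. \qed

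\begin{lemma}\label{small}
The operator $\cL_\ep=iH''(\Phi)+\ep P'(\Phi)$ has a real eigenvalue
$\ep\la_1+o(\ep)$.
\end{lemma}

\proof Work with even functions. As $\cL_\ep\to iL$ in the norm of maps
$H^2\to L^2$, the part of its spectrum near zero has a two-dimensional
real spectral subspace. This subspace has a basis $i\Phi,\psi$ with
$\psi\to\psi_1$ in $H^2$. Since $\cL_\ep(i\Phi)=0$, the second eigenvalue
$\la$ is given by $\cL_\ep\psi=\la\psi+\la'i\Phi$. Differentiating
$\ip u{iH'(u)+\ep P(u)}=\ep G_1(u)$ at $\Phi$ yields
$\la\ip\Phi\psi=\ep G_1'(\Phi)\psi$. Now use (\ref{Gj}). \qed

\section{Alternative expressions for the internal modes}

A {\em mode} of frequency $\mu>0$ is a nonzero pair of real functions
$p,q\in H^2$ with
\begin{equation}\label{mode}
L_+p=\mu q,\qquad L_-q=\mu p .
\end{equation}
Then $p$ and $q$ belong to every $H^j$, which justifies the integrations
by parts below. The effect of the perturbation on the mode is measured by
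\begin{equation}\label{Gamma}
\Gamma(p,q)=\int ap'q'-(b+2d_1^0R^2+3d_2R^4)\,pq .
\end{equation}
The goal of this section and the next is to show that $\Gamma>0$.

Put $S=R'/R$, $V=-\al R^4/3$ and $\vt=\om-V$. The equation for $R$ gives
\[
S^2=\om-\tfrac12R^2+V,\qquad S'=-\tfrac12R^2+2V,\qquad\vt=S^2-S' .
\]
With $\kappa=\sqrt{1-\be}$, formula (\ref{R}) gives
$0\le V\le\om(1-\kappa)/(1+\kappa)$, so $\vt>0$. Let $D=\partial_x-S$ and
$D^*=-\partial_x-S$, and define
\[
M_+=DD^*=-\partial_x^2+\vt,\qquad M_-=-\partial_x^2+\om+3V .
\]
Then $L_-=D^*D$ and $L_+=M_-+6S'$.

\begin{lemma}\label{factor}
One has $DL_+D^*=D^*M_-D$. Given a mode, set $f=Dq$, $w=Df$ and
$z=M_-w/\mu$. Then $w,z\not\equiv0$, and
\begin{gather}
M_-w=\mu z,\qquad M_+z=\mu w,\label{wz}\\
\mu p=D^*f,\qquad\mu f=-(z'+Sz),\qquad\mu^2q=-\mu z+2Sw'+2\vt w .
\label{inverse}
\end{gather}
\end{lemma}

\proof Let $f$ be any smooth function and $w=Df$. Writing $Sf=R'\cdot f/R$
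and using $L_+R'=0$ gives $L_+(Sf)=-Sw'-(S^2+2S')w$. Since
$D^*f=-w-2Sf$,
\[
L_+D^*f=-M_-w+2Sw'+2\vt w .
\]
Also $D(2Sw'+2\vt w)=-2SM_-w$, because $V'=4SV$. As $D+D^*=-2S$, the
operator identity follows. For a mode, $D^*f=\mu p$ and
$L_+D^*f=\mu^2q$, which gives the formula for $q$. Applying $D$ gives
$\mu f=D^*z$, and applying it again gives $\mu w=M_+z$. If $w$ or $z$
vanishes identically, then both do, and so do $p$ and $q$. \qed

\begin{lemma}\label{locate}
If a mode exists, then $\mu<\om$ and $\be>24/25$.
\end{lemma}

\proof Suppose that $\mu\ge\om$. The system (\ref{wz}) is an exponentially
small perturbation of its limit at $+\infty$. In that limit $w+z$ has no
decaying solution, while $w-z$ has the solutions
$e^{\pm\sqrt{\om+\mu}\,x}$. By asymptotic integration \cite{CL}, an $L^2$
solution is a multiple of one with
$(w,z)=e^{-\sqrt{\om+\mu}\,x}((1,-1)+o(1))$. Now
\[
w''=(\om+3V)w+\mu(-z),\qquad(-z)''=\vt(-z)+\mu w .
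\]
On the maximal interval $(x_0,\infty)$ where $w$ and $-z$ are both
positive, they are convex and therefore decreasing. Hence $x_0=-\infty$
and $w\notin L^2$, a contradiction.

So $\mu<\om$. By (\ref{wz}),
\[
\int w'^2+z'^2+(\om+3V)w^2+(\om-V)z^2-2\mu wz=0 .
\]
If $V\le2\om/3$ everywhere, then $(\om+3V)(\om-V)\ge\om^2>\mu^2$, which is
impossible. Thus $(1-\kappa)/(1+\kappa)>2/3$, i.e., $\kappa<1/5$. \qed

In particular there are no modes for $\al=0$. The scaling
$A\mapsto\varsigma A(\varsigma x,\varsigma^2t)$ preserves $\be$ and the
signs of $b$, $b-b^*$ and $\Gamma$. For the rest of Sections 3 and 4 it
is therefore assumed that
\[
\al=-\tfrac3{16},\qquad\om=\be .
\]
Introduce
\[
y=\tfrac14R^2\in(0,1-\kappa],\qquad s=1-y,\qquad r=ys,\qquad
\delta=1-\om=\kappa^2 .
\]
Then $V=y^2$, and
\begin{equation}\label{calculus}
y'=2Sy,\quad S^2=s^2-\delta\le\om s^2,\quad S'=-2r,\quad
\vt=S^2+2r=1-y^2-\delta .
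\end{equation}

\begin{prop}\label{many}
The number of linearly independent modes tends to infinity as $\be\to1$.
\end{prop}

\proof The operator $D^*M_-D\ge0$ has kernel ${\rm span}\{R\}$ and
essential spectrum $[\om^2,\infty)$. By Lemma \ref{factor}, an
eigenfunction $f$ with eigenvalue $\mu^2>0$ yields the mode $p=D^*f/\mu$,
$q=L_+p/\mu$, with $Dq=f$. As $\be\to1$, one has $y\to1$ and $S,S'\to0$
locally uniformly. So on $C_c^\infty$ the quadratic form of the operator
tends to $\int f''^2+4f'^2$. The latter is less than $\frac12\int f^2$ on
subspaces of any dimension, and the min-max principle applies. \qed

The quantity $\Gamma$ is a linear combination of
\[
m_j=\int y^jpq\quad(j=0,1,2),\qquad n=\int p'q' .
\]
These will now be expressed through $w$ and $z$. Equations (\ref{wz}) and
(\ref{inverse}) show that, for a polynomial $\phi$ in $y$,
\begin{equation}\label{weight}
\mu\int\phi wz-\mu^2\int\phi f^2=-\mu\int\phi'fz
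=\int(S\phi'-\tfrac12\phi'')z^2 .
\end{equation}

\begin{lemma}\label{moments}
Every mode satisfies
\begin{align}
\mu^3m_0&=\int\mu wz,\label{m0}\\
\mu^3m_1&=\int\mu ywz-yr(z^2+3w^2),\label{m1}\\
3\mu^3m_2&=\int3\mu y^2wz+4y^2S^2(z^2+w^2)-4y^2r(z^2+3w^2),\label{m2}\\
\mu^3(n-2m_1+3m_2)&=\int\mu^2w^2+4r(z'+Sz)^2-\mu^3(\om m_0-2m_1).
\label{n}
\end{align}
In (\ref{n}) the integral extends over the first two terms.
\end{lemma}

\proof Let $\phi=y^j$, $h=(j+1)\phi$ and $J=Sh''+2S'h'$. Use
(\ref{inverse}), then (\ref{weight}), and then integrate by parts with
$f'=w+Sf$:
\begin{align*}
\mu^3\int hpq=\mu^2\int f(hf+h'q)
&=\mu\int hwz+2\int h'f(Sw'+\vt w)\\
&=\mu\int hwz-2\int Sh'w^2-2\int Jfw .
\end{align*}
From $\phi'=2jS\phi$ and $S''=4S(y+S')$ one finds
\[
J=j(j+1)S(4jS^2+6S')\phi,\qquad-\phi'''-2S\phi''+4y\phi'=-2J .
\]
Since $f''=w'+Sw+(S^2+S')f$ and $\om+3V-S^2-S'=4y$, it follows that
\[
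M_-(\phi'f)=-2Jf-(2\phi''+S\phi')w-\phi'w' .
\]
Pairing with $w$ and using (\ref{weight}) again,
\[
-2\int Jfw=\int(\tfrac12\phi''-S\phi')z^2+(\tfrac32\phi''+S\phi')w^2 .
\]
As $\phi''=(4j^2S^2-4jr)\phi$, the result is
\[
(j+1)\mu^3m_j=\int y^j\{(j+1)\mu wz+2j(j-1)S^2(z^2+w^2)-2jr(z^2+3w^2)\},
\]
which is (\ref{m0})--(\ref{m2}). Finally, pairing $L_-q=\mu p$ with $p$
gives $n+\om m_0-4m_1+3m_2=\mu\int p^2$. Since $DD^*=D^*D+4r$, one has
$\mu^2\int p^2=\int w^2+4rf^2$. This proves (\ref{n}). \qed

\section{Damping of the internal modes}

Fix a mode. By Lemma \ref{locate}, $\mu<\om$ and $\delta<1/25$. Moreover
$\delta\le s/5$, since $\kappa\le s$. Let $\sigma$ be bounded with bounded
derivative. Equation (\ref{wz}), together with $\int(z'+\sigma z)^2\ge0$
and $\int(w'+\sigma w)^2\ge0$, gives
\begin{align}
\mu\int wz&\ge\int(\vt+\sigma'-\sigma^2)z^2,\label{Hz}\\
\mu\int wz&\ge\int(\om+3y^2+\sigma'-\sigma^2)w^2 .\label{Hw}
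\end{align}
The choices of $\sigma$ below are multiples of $Sy^2$ and $Sr$, for which
\[
(Sy^2)'=4y^2S^2-2y^2r,\qquad(Sr)'=2y(1-2y)S^2-2r^2 .
\]
Write
\[
[K_1,K_0,K_2]=\int K_1z^2-2\mu K_0wz+K_2w^2 .
\]
Because $\mu<\om$, this is positive whenever $K_1,K_2>0$ and
$K_1K_2\ge\om^2K_0^2$ pointwise.

\begin{lemma}\label{ineq}
The following four quantities are positive:
\[
m_2,\qquad3m_2-2m_1,\qquad\om m_0-6m_1+6m_2,\qquad n-2m_1+3m_2 .
\]
\end{lemma}

\proof {\em First quantity.} By (\ref{weight}),
$\mu\int y^2wz\ge-4\int y^2(S^2-r)z^2$. In (\ref{m2}) split the
coefficient of $\mu wz$ as $3y^2=y^2+2\om-2\vt$. Apply this bound to the
first term. Apply (\ref{Hz}) and (\ref{Hw}) with $\sigma=0$, each
multiplied by $\om$, to the second. Then
$3\mu^3m_2\ge[\om\vt,\vt,K_2]$, where
\[
K_2=\om(\om+3y^2)+4y^2(S^2-3r)=\om^2+y^2(3-7\delta-12s+16s^2)\ge\om^2 .
\]
Since $0<\vt<\om$, the bracket is positive.

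{\em Second quantity.} By Lemma \ref{moments},
\[
2\mu^3(3m_2-2m_1)=\int\{2-2s(1+3y)\}\mu wz+8y^2S^2(z^2+w^2)
+4yr(1-2y)(z^2+3w^2).
\]
Estimate $2\mu\int wz$ by (\ref{Hz}) with $\sigma=-2Sy^2$ and by
(\ref{Hw}) with $\sigma=2Sr$. This gives the lower bound
$[K_1,s(1+3y),K_2]$, with
\begin{align*}
K_1&=\vt+4r^2-4S^2y^4,\\
K_2&=\om(1+4r)+y^2(3-16s+20s^2-4S^2s^2-4\delta).
\end{align*}
By (\ref{calculus}),
\[
K_1-\om(1-y^2)(1+4r^2)=\delta y^2(4s^2+4y^2-4r^2-1)\ge0,
\]
as $s^2+y^2\ge1/2$ and $r\le1/4$. Next,
\[
3-16s+20s^2-4s^4=(1-2s)^2(1-s)(2+s)+(9s^2-7s+1)\ge-\tfrac{13}{36},
\]
and $\frac{13}{36}+4\delta<\frac35\om$. Therefore
$K_2\ge\om(1+4r-\frac35y^2)>0$. The inequality
$K_1K_2\ge\om^2s^2(1+3y)^2$ now follows from the identity
\begin{align*}
&(1+y)(1+4r^2)(1+4r-\tfrac35y^2)-s(1+3y)^2\\
&\qquad=\tfrac25y^2(1+41y-96y^2+16y^3+86y^4-46y^5)\\
&\qquad=\tfrac25y^2\big(s^5+46ys^4
+y^2\{(y-2s)^2(2y+7s)+4ys^2+50s^3\}\big),
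\end{align*}
whose last line is nonnegative term by term.

{\em Third quantity.} By Lemma \ref{moments},
\[
2\mu^3(\om m_0-6m_1+6m_2)=\int(2\om-12r)\mu wz+16y^2S^2(z^2+w^2)
+4yr(3-4y)(z^2+3w^2).
\]
Use (\ref{Hz}) with $\sigma=-4Sy^2/\om$ and (\ref{Hw}) with $\sigma=0$,
each multiplied by $\om$. The lower bound is $[K_1,6r,K_2]$, with
\begin{align*}
K_1&=\om\vt+yr(12-8y)-16S^2y^4/\om\ \ge\ \om\vt+yr(12-8y-16sy^2),\\
K_2&=\om^2+y^2(3-19\delta-12s+64s^2).
\end{align*}
Here $12-8y-16sy^2=4-8s(2y^2-1)\ge4-8s(2y-1)\ge3$, and
$\vt\ge s(\frac45+y)$. Thus
\[
K_1\ge\om s(\tfrac45+y+3y^2)\ge4\om r .
\]
Since $3-19\delta>2$ and $2-12s+18s^2=2(1-3s)^2$, one also has
$K_2\ge\om^2+46r^2\ge12\om r$. Hence $K_1K_2\ge48\om^2r^2$, which
suffices.

{\em Fourth quantity.} Insert (\ref{m0}), (\ref{m1}) and the inequality
$\mu^2w^2\ge2\vt\mu wz-\vt^2z^2$ into (\ref{n}). As
$2\vt+2y-\om=\om+2r$,
\[
\mu^3(n-2m_1+3m_2)\ge\int(\om+2r)\mu wz+4r(z'+Sz)^2
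-(\vt^2+2yr)z^2-6yrw^2 .
\]
One has $r'^2/(4r)=S^2y^2(1-4r)/r\le\om r(1-4r)$. Completing a square,
\[
\mu\int rwz=\int rw'^2+r'ww'+r(\om+3y^2)w^2
\ge\int r(4\om r+3y^2)w^2\ge3\int yrw^2 .
\]
This absorbs the term in $w^2$. Using $\mu\int wz=\int z'^2+\vt z^2$, what
remains is
\[
\int\om z'^2+4r(z'+Sz)^2+(y^2S^2-2r^2)z^2 .
\]
Subtracting $\int(Srz^2)'=0$ turns this into
\[
\int(\om+4r)z'^2+6rSzz'+y(2+y)S^2z^2 .
\]
The integrand is a positive definite form in $(z',Sz)$, because
$(\om+4r)y(2+y)\ge2r(\om+4r)>9r^2$. \qed

\begin{prop}\label{damped}
If $a>0$ and $b^*<b<0$, then $\Gamma(p,q)>0$ for every mode.
\end{prop}

\proof Put
\[
e_1=-\frac b\om>0,\qquad e_2=-16\tilde d-2e_1,\qquad
\ell=\frac{\La_{d_2}}4=\frac{\int y^3}{\int y^2}\in(0,1).
\]
The condition $b^*<b$ says that $-\tilde d>|b|/\chi$, and $\chi<8\om$ by
Proposition \ref{constants}. Hence $e_2>0$. By (\ref{Lrel}),
$\om\La_{24}=\frac34-\frac12\ell$. Together with (\ref{bstar}) this gives
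\[
b=-\om e_1,\qquad4d_1^0=a+3e_1+\ell e_2,\qquad16d_2=-a-2e_1-e_2 .
\]
Substitution into $\Gamma=an-bm_0-8d_1^0m_1-48d_2m_2$ yields
\begin{align*}
\Gamma={}&a(n-2m_1+3m_2)+e_1(\om m_0-6m_1+6m_2)\\
&+e_2\{\ell(3m_2-2m_1)+3(1-\ell)m_2\}.
\end{align*}
Every term is positive by Lemma \ref{ineq}. \qed

\section{Construction of the Lyapunov functional}

Return to general $\al\le0$. Fix a base point $(\al,\om,a,b,d_2)$ with
$a>0$ and $b^*<b<0$. The objects $R$, $L$, $Y$, $c_j$, $P(R)$, $P'(R)$ and
$G_j'(R)$ are taken at this point, with $d_1=d_1^0$.

Let $Y^0$ be the closure of $Y$ in $L^2$, and let $\Pi$ be the projection
onto $Y^0$ along $\ker L$. The operator $iL$ is a bounded perturbation of
$-i\partial_x^2$. Hence $U(t)=\Pi e^{tiL}$ is a strongly continuous group
on $Y^0$ and on $Y$. Its generator is
\begin{equation}\label{gen}
\cA v=iLv+X_vR,\qquad X_v=ic_1(v)-2c_2(v)\partial_x,
\end{equation}
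and $\ker\cA={\rm span}\{\psi_1,\psi_2\}$. The group conserves
$\ip{Lv}v$, $c_1$ and $c_2$. By (\ref{coercive}), for large $\gamma$ the
expression
\[
\|v\|_*^2=\ip{Lv}v+\gamma(c_1(v)^2+c_2(v)^2)
\]
defines a Hilbert norm on $Y$ which is equivalent to $\|\cdot\|_1$. In
this norm $U(t)$ is orthogonal.

Put $\nu_j(v)=G_j'(R)v/\ip{\psi_j}{Q_j'(R)}$. On $Y\cap H^2$ define the
quadratic form
\begin{equation}\label{D}
\cD(v)=-\ip{Lv}{P'(R)v}+\ip{iP(R)}{X_vv}
-\gamma\sum_{j=1}^2c_j(v)\nu_j(v).
\end{equation}
By (\ref{Gj}) and (\ref{lambda}), $\nu_j=\la_jc_j$ on $\ker\cA$, and
$\la_1,\la_2<0$. Fix $\gamma$ so large that $\cD$ is also positive
definite on $\ker\cA$. For $\mu\ge0$ let $Y_\mu=\ker(\cA^2+\mu^2)$ in $Y$.
These closed subspaces lie in $H^2$ and are mutually orthogonal.

\begin{lemma}\label{mean}
If $0\ne v\in Y_\mu$, then $\cD(U(t)v)$ has positive mean in $t$.
\end{lemma}

\proof For $\mu=0$ this holds by the choice of $\gamma$. For $\mu>0$ the
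orbit has mean zero, so the conserved quantities $c_j$ vanish on it.
Therefore it solves $v_t=iLv$, and
\[
U(t)v=(p\cos\mu t-\tilde p\sin\mu t)+i(q\sin\mu t+\tilde q\cos\mu t),
\]
where $(p,q)$ and $(\tilde p,\tilde q)$ solve (\ref{mode}) and are not
both zero. The operator $P'(R)$ acts on real parts as
$a\partial_x^2+b+3d_1^0R^2+5d_2R^4$, and on imaginary parts as
$a\partial_x^2+b+d_1^0R^2+d_2R^4$. So the mean of $\cD$ is
$\mu\Gamma(p,q)+\mu\Gamma(\tilde p,\tilde q)$, and Proposition
\ref{damped} applies. \qed

The next lemma deals with the continuous spectrum. It needs no information
about threshold resonances, because the loss $b<0$ acts on all dispersing
waves.

\begin{lemma}\label{corrector}
There are $c>0$ and a quadratic form $\cK$, bounded on $Y^0$, such that
\[
\cD(v)+\cK'(v)\cA v\ge c\|v\|_2^2,\qquad v\in Y\cap H^2 .
\]
\end{lemma}

\proof Write $L=-\partial_x^2+\om+W_1$ and $P'(R)=a\partial_x^2+b+W_2$,
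where the $W_j$ are real-linear multiplication operators with
exponentially decaying coefficients. With $W=(W_2-aW_1)/(2a)$, completing
a square gives
\[
\cD(v)=|b|\,\|v\|_*^2+\cN(v)+\cC_0(v),\qquad
\cN(v)=a\|v_{xx}+Wv\|_0^2+a\om\|v_x\|_0^2 .
\]
The form $\cC_0$ consists of integrals of $v$ against itself with decaying
weights, and of products of pairings with Schwartz functions. So it is
bounded on $L^2$ and compact on $Y$. Let $\Pi_N$ be the orthogonal
projection onto the first $N$ Hermite functions, and set
\[
\cN_N(v)=a\|\Pi_N(v_{xx}+Wv)\|_0^2+a\om\|\Pi_Nv_x\|_0^2,\qquad
\cC_N=\cC_0+\cN_N .
\]
The forms $\cC_N$ have the same two properties, and $\cN_N$ increases to
$\cN$.

As $T\to\infty$, the averages
$\cC_N^T(v)=T^{-1}\int_0^T\cC_N(U(t)v)\,dt$ converge, uniformly on the
unit ball of $Y$, to a compact $U$-invariant form $\bar\cC_N$. For forms
of finite rank this is the mean ergodic theorem in the space of
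Hilbert--Schmidt operators. The general case follows by approximation in
norm.

The claim is that $\inf_{\|v\|_*=1}\bar\cC_N(v)>-|b|$ for some $N$.
Suppose not. For each $N$ the infimum is then a negative eigenvalue of a
compact operator that commutes with $U$. Its eigenspace is
finite-dimensional and invariant, so it contains a unit vector
$v_N\in Y_{\mu_N}$ for some $\mu_N\ge0$. Along a subsequence $v_N$
converges weakly to some $v$ with $\|v\|_*\le1$. Compactness and
monotonicity give $\bar\cC_N(v)\le-|b|$ for every $N$, so $v\ne0$. An
orthonormal sequence converges weakly to zero. Hence one value $\mu$
occurs infinitely often in the subsequence, and $v\in Y_\mu$. By monotone
convergence the mean of $\cD(U(t)v)$ is at most
$|b|\,\|v\|_*^2-|b|\le0$. This contradicts Lemma \ref{mean}.

Fix such an $N$, and then $T$ and $c'>0$ with
$\cC_N^T\ge(c'-|b|)\|\cdot\|_*^2$. Define
\[
\cK(v)=\int_0^T(1-t/T)\,\cC_N(U(t)v)\,dt .
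\]
This form is bounded on $Y^0$. An integration by parts gives
$\cK'(v)\cA v=\cC_N^T(v)-\cC_N(v)$. Therefore
\[
\cD(v)+\cK'(v)\cA v=|b|\,\|v\|_*^2+\cC_N^T(v)+(\cN-\cN_N)(v)
\ge c'\|v\|_*^2 .
\]
The same expression is at least $\frac a2\|v_{xx}\|_0^2-C\|v\|_*^2$. A
convex combination of the two bounds proves the lemma. \qed

Now consider (\ref{u}) with small $\ep>0$, with parameters near the base
point, and with $d_1=d_1^*$. Let $H$, $P$ and $\Phi$ refer to these
parameters. By the implicit function theorem, a solution with small $d(u)$
can be written as
\[
u=e^{i\theta(t)}(\Phi+v)(\cdot-\xi(t)),\qquad v(t)\in Y,\qquad
d(u)\le\|v\|_1\le Cd(u).
\]
Define
\begin{gather*}
E=H(\Phi+v)-H(\Phi)-\ip{H'(\Phi)}v,\qquad
I_j=\frac{Q_j(u)-Q_j(\Phi)}{\ip{\psi_j}{Q_j'(R)}},\\
\cF=E+\frac\gamma2(I_1^2+I_2^2)-\ep\cK(v).
\end{gather*}

\begin{prop}\label{lyap}
There are $c,C>0$ with the following property. If $\ep$, $\|v\|_1$ and the
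distance of the parameters from the base point are small enough, then for
$t>0$
\[
c\|v\|_1^2\le\cF\le C\|v\|_1^2,\qquad\dot\cF\le-c\ep\cF,\qquad
|\dot\theta|+|\dot\xi|\le C\|v\|_1 .
\]
\end{prop}

\proof Let $o(1)$ denote a quantity that tends to zero with the three
small quantities in the statement. Since $\Phi\to R$ in $H^2$ and $H^1$ is
an algebra,
\[
I_j=c_j(v)+o(1)\|v\|_1,\qquad\cF=\tfrac12\|v\|_*^2+o(1)\|v\|_1^2 .
\]
This gives the first assertion. Put $X=-i\dot\theta+\dot\xi\partial_x$ and
$E'=H'(\Phi+v)-H'(\Phi)$. Then
\begin{equation}\label{vt}
v_t=iE'+\ep\{P(\Phi+v)-P(\Phi)\}+X(\Phi+v).
\end{equation}
In $L^2$ one has $E'=Lv+o(1)\|v\|_2$ and
$P(\Phi+v)-P(\Phi)=P'(R)v+o(1)\|v\|_2$. Pair (\ref{vt}) with $i\psi_j$,
and move the derivatives onto $\psi_j$. This yields
\[
\dot\theta=-c_1(v)+o(1)\|v\|_1,\qquad\dot\xi=-2c_2(v)+o(1)\|v\|_1,
\]
and so the third assertion holds. It also follows that
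$v_t=\cA v+o(1)\|v\|_2$ in $L^2$.

The important point is that the terms of order one in $\dot E$ cancel
exactly. Indeed, $\ip{E'}{iE'}=0$, and the invariances of $H$ give
$\ip{H'(\Phi+v)}{X(\Phi+v)}=\ip{H'(\Phi)}{X\Phi}=0$. As
$H'(\Phi)=i\ep P(\Phi)$,
\begin{align*}
\dot E&=\ep\ip{E'}{P(\Phi+v)-P(\Phi)}-\ep\ip{iP(\Phi)}{Xv}\\
&=\ep\{\ip{Lv}{P'(R)v}-\ip{iP(R)}{X_vv}+o(1)\|v\|_2^2\}.
\end{align*}
Because $\Phi$ is stationary, $G_j(\Phi)=0$. The part of $G_j(\Phi+v)$
that is nonlinear in $v$ is $O(\|v\|_1\|v\|_2)$. So (\ref{balance}) gives
$\dot I_j=\ep\{\nu_j(v)+o(1)\|v\|_2\}$. Adding the contributions,
\[
\dot\cF=-\ep\{\cD(v)+\cK'(v)\cA v+o(1)\|v\|_2^2\}.
\]
Lemma \ref{corrector} completes the proof. \qed

\section{Asymptotics on the slow time scale}

In this section the parameters are fixed and $d_1=d_1^*$. Write
(\ref{ode}) as $d\zeta/d\tau=F(\zeta)$.

\begin{prop}\label{slow}
Let $T>0$, and let $\bar\zeta(\tau)$ be a solution of (\ref{ode}) that
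stays in a fixed compact subset of $(0,\om_+)\times\R$ for
$0\le\tau\le T$. If $\ep$ and $\rho$ are small and
$\|u(0)-\varphi_{\bar\zeta(0)}\|_1\le\rho$, then $u$ exists on $[0,T/\ep]$
and satisfies there
\[
\inf_{\theta,\xi}\|u(t)-e^{i\theta}\varphi_{\bar\zeta(\ep t)}
(\cdot-\xi)\|_1\le C(\rho+\sqrt\ep).
\]
The constant and the required smallness depend only on $T$ and the compact
set.
\end{prop}

\proof The soliton $\varphi_\zeta$ is a critical point of
$H_\zeta=H+(\Om-\om+k^2)Q_1-2kQ_2$. Its Hessian $L_\zeta$ is the operator
$L$ at frequency $\Om$, conjugated by $e^{ikx}$. By (\ref{Gj}), the
conditions $Q_j(\varphi_\zeta)=Q_j(u)$ determine $\zeta(t)$. Abbreviate
$\varphi=\varphi_{\zeta(t)}$, and choose $\theta$ and $\xi$ so that
\[
u=e^{i\theta}\tilde u(\cdot-\xi),\qquad\tilde u=\varphi+v,\qquad
\ip v{i\partial_\Om\varphi}=\ip v{i\partial_k\varphi}=0 .
\]
The estimates below hold as long as $\|v\|_1$ and
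$|\zeta-\bar\zeta(\ep t)|$ are small.

The choice of $\zeta$ gives $\ip v{Q_j'(\varphi)}=O(\|v\|_1^2)$. Hence by
(\ref{coercive}) the quantity
\[
\cE=H(u)-H(\varphi)=H_\zeta(\tilde u)-H_\zeta(\varphi)
\]
is comparable to $\|v\|_1^2$. Since $H_\zeta'(\varphi)=0$ and the $Q_j$
agree on $u$ and $\varphi$,
\[
\dot\cE=\ip{H_\zeta'(u)}{u_t}=\ep\ip{H_\zeta'(\tilde u)}{P(\tilde u)} .
\]
Let $F_\ep=F+O(\ep)$ be the vector field (\ref{ode}) with $d_1^*$ in place
of $d_1^0$. By (\ref{balance}),
\begin{equation}\label{zeta}
\dot\zeta=\ep\{F_\ep(\zeta)+O(\|v\|_2)\}.
\end{equation}
Set $g=P(\varphi)-F_\ep(\zeta)\cdot\partial_\zeta\varphi$. This is a
Schwartz function, and $\ip g{Q_j'(\varphi)}=0$ by the definition of
$F_\ep$. The functions $L_\zeta\partial_\zeta\varphi$ are combinations of
the $Q_j'(\varphi)$, so
$\ip{H_\zeta'(\tilde u)}{\partial_\zeta\varphi}=O(\|v\|_1^2)$. In $L^2$,
moreover, $H_\zeta'(\tilde u)=-v_{xx}+O(\|v\|_1)$ and
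$P(\tilde u)-P(\varphi)=av_{xx}+O(\|v\|_1)$. Therefore
\[
\dot\cE\le\ep\{\ip{H_\zeta'(\tilde u)}g-\tfrac a2\|v\|_2^2+C\|v\|_1^2\}.
\]

The first term on the right is nearly a time derivative. To see this,
write
\[
v_t=iH_\zeta'(\tilde u)+\ep P(\tilde u)+(iX_1+X_2\partial_x)\tilde u
-\dot\zeta\cdot\partial_\zeta\varphi ,
\]
with real $X_j(t)$. Differentiating the orthogonality conditions gives
$|X_j|\le C(\|v\|_1+\ep+|\dot\zeta|)$. Both $i\varphi$ and $\varphi_x$ are
orthogonal to $ig$, so
\[
\frac d{dt}\ip v{ig}=\ip{H_\zeta'(\tilde u)}g
+O(\|v\|_1^2+\ep+\ep\|v\|_2).
\]
It follows that $\cG=\cE-\ep\ip v{ig}+\ep$ is comparable to
$\|v\|_1^2+\ep$, and that
\[
\dot\cG+\tfrac a4\ep\|v\|_2^2\le C\ep\cG .
\]
Gronwall's inequality gives
$\|v(t)\|_1^2+\ep\int_0^t\|v\|_2^2\le C(\rho^2+\ep)$ for $t\le T/\ep$. In
particular, $\ep\int_0^t\|v\|_2\le C(\rho+\sqrt\ep)$. Applying Gronwall's
inequality to (\ref{zeta}) now gives
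$|\zeta(t)-\bar\zeta(\ep t)|\le C(\rho+\sqrt\ep)$. For small $\rho$ and
$\ep$, a continuity argument extends the decomposition to $[0,T/\ep]$.
\qed

\section{Final Arguments}

Consider Theorem \ref{main}(a). By Proposition \ref{lyap}, $\cF$ decreases
as long as $\|v\|_1$ is below a fixed small number. If $\rho$ is small
enough, independently of $\ep$, then $\|v\|_1$ never reaches that number.
So the solution is global, and $\cF(t)\le e^{-c\ep t}\cF(0)$. This is
(\ref{decay}). Integrating the bound on $\dot\theta$ and $\dot\xi$ from
$t$ to $\infty$ gives (\ref{phase}). Proposition \ref{lyap} holds in a
neighborhood of each base point, so a finite covering gives the uniformity
on compact sets.

Next apply (\ref{decay}) to the data $\Phi+hv$, and let $h\to0$ with $t$
fixed. The semigroup induced by $e^{t\cL_\ep}$ on the quotient of $H^1$ by
${\rm span}\{i\Phi,\Phi'\}$ is then seen to have norm at most
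$Ce^{-c\ep t}$. Since $\cL_\ep$ vanishes on this span, the statement about
the spectrum follows.

For part (b), the essential spectrum of $\cL_\ep$ consists of the points
$\ep(b-a\eta^2)\pm i(\om+\eta^2)$, $\eta\in\R$ (\cite{H}, \cite{K}). It
enters the right half-plane if $b>0$. If $b<b^*$, then $\la_1>0$, and
Lemma \ref{small} provides a positive eigenvalue.

It remains to prove Theorem \ref{capture}. The sink $(\om,0)$ attracts the
compact set $\mathcal Z$ uniformly, and the forward orbit of $\mathcal Z$
has compact closure in $\mathcal B$. Let $\rho_1$ be the radius in Theorem
\ref{main}(a). Choose $T$ so that
$\|\varphi_{\bar\zeta(T)}-R\|_1\le\rho_1/3$ for all orbits starting in
$\mathcal Z$. As $\rho_1$ does not depend on $\ep$, neither does $T$. For
small $\rho$ and $\ep$, Proposition \ref{slow} and Lemma \ref{exist} show
that $d(A(t))$ is bounded on $[0,T/\ep]$ and that $d(A(T/\ep))\le\rho_1$.
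Theorem \ref{main}(a) applies from that time on. \qed

\appendix
\section{Appendix: Evaluation of Constants}

Let $B(\be)=\sum_{j\ge0}\be^j/(2j+1)$. Direct integration and the equation
for $R$ give the following formulas (\cite{K}, Section 5 and Appendix A):
\begin{gather}
\La_2=4\sqrt\om\,B,\qquad\La_4=16\om^{3/2}\frac{B-1}\be,\qquad
\partial_\om\La_2=\frac2{(1-\be)\sqrt\om},\nonumber\\
\La_2'=\tfrac14\La_4+\tfrac13\al\La_6,\qquad
\al\La_{d_2}=\tfrac32(\om\La_{24}-\tfrac34).\label{Lrel}
\end{gather}
Consequently, with the $\La$'s evaluated at $\Om$,
\begin{equation}\label{Gform}
G(\Om)=\La_4\{d_1^0-\tfrac14a+b\La_{24}+\tilde d\La_{d_2}\}.
\end{equation}

\begin{prop}\label{constants}
On $(0,\om_+)$ one has $\partial_\om\La_{24}<0$, $\chi>0$ and
$\partial_\om\chi>0$. If $\al<0$, then also $\chi<3\om/(2|\al|)$.
\end{prop}

\proof If $\al=0$, then $\La_{24}=3/(4\om)$, $\La_{d_2}=8\om/5$ and
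$\chi=32\om^2/15$. Let $\al<0$. Kaluza's theorem \cite{Ka} states that if
the coefficients of a power series are positive and log-convex, then all
coefficients of its reciprocal after the first are nonpositive. Thus
$1/B=1-\sum_{j\ge1}\gamma_j\be^j$ with $0\le\gamma_j\le1/(2j+1)$, where
$\gamma_1=1/3$ and $\gamma_2=4/45$. The function
\[
\varrho(\om)=\frac1{\La_{24}}=4\om\sum_{j\ge1}\gamma_j\be^{j-1}
\]
therefore satisfies $\varrho(0)=0$, $\varrho'>0$ and $\varrho''>0$. By
(\ref{Lrel}),
\[
\chi=\frac3{2|\al|}\Big(\om-\frac\varrho{\varrho'}\Big),\qquad
\partial_\om\chi=\frac3{2|\al|}\,\frac{\varrho\varrho''}{\varrho'^2}.
\]
All the assertions follow. \qed

\begin{cor}\label{zeros}
If $b^*<b<0$, then there is an $\om_-\in(0,\om)$ such that $G>0$ on
$(\om_-,\om)$, while $G<0$ on $(0,\om_-)$ and on $(\om,\om_+)$.
\end{cor}

\proof Here $\tilde d<0$. By (\ref{Gform}), the derivative of $G/\La_4$ is
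$(b-\chi(\Om)\tilde d)\,\partial_\Om\La_{24}$. The first factor is
strictly increasing and is positive at $\om$, and the second is negative.
Finally, $G(\om)=0$, and $G/\La_4\to-\infty$ as $\Om\to0$. \qed

\end{document}
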